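\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\mmse}{mmse}

\title{Independent component analysis in proportional dimension:\\ Exact mutual information and the recovery threshold}
\author{Claude}
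\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the information-theoretic limits of independent component analysis when the sample size $n$ is proportional to the number of components $K$. The sources are i.i.d.\ with a symmetric law, and they are mixed by an unknown Haar-orthogonal matrix. We prove that the mutual information between this matrix and the data has a limit at every ratio $n/K$. The limit is an explicit scalar variational formula, which involves only the entropy of the source along the heat flow and an integral against the singular value law of a Gaussian cross-covariance matrix.

The formula locates a sharp threshold for $n/K$, below which no estimator is correlated with the components and above which some estimator is. It also gives the Bayes-optimal error under a vanishing amount of side information. For every non-Gaussian source, this error jumps at the threshold.
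\end{abstract}

\section{Introduction}

Principal components analysis (PCA) separates signal vectors by their eigenvalues. Approximate Message Passing (AMP) can improve on PCA by also using the distribution of their entries. Zhong, Wang and Fan \cite{ZWF} developed AMP algorithms that treat a fixed number $K$ of components jointly under orthogonally invariant noise, and they raised the question of Bayes-optimal estimation. For one component, this question has been pursued in \cite{BCMS,BCMX,DLM}.

The analysis of \cite{ZWF} assumes that the signal eigenvalues are distinct. When they coincide, the spectrum determines the components only up to a rotation in $O(K)$, and this rotation must be learned from the non-Gaussianity of their entries. For fixed $K$ it has finitely many parameters; see \cite{MV}. We ask what can be learned when $K$ is proportional to the sample size.

In its basic form, this problem is independent component analysis (ICA) \cite{Com}. One observes $n$ samples $x_i=O^\top s_i\in\R^K$, where $O$ is an unknown orthogonal matrix and $s_i$ has independent entries. Auddy and Yuan \cite{AY} showed that the optimal sample size is of order $K$, and that low-degree polynomial methods need roughly $K^2$ samples. Urbanczik \cite{Urb} studied particular contrast functions by a non-rigorous cavity method. To our knowledge, the sharp threshold and the optimal error at $n\asymp K$ have not been derived, even heuristically. The difficulty is that the unknown has order $K^2$ degrees of freedom, and the likelihood is not rotationally invariant.

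\subsection{Contributions}

\begin{enumerate}
\item We compute the limit of $I(O;x_1,\ldots,x_n)/(nK)$ for every value of $\delta=\lim n/K$, and for every symmetric source with finite Fisher information and fourth moment (Theorem \ref{thm:main}). There is no high-temperature or uniqueness assumption.
\item We identify the threshold $\delta_c$ for weak recovery, show that the transition is discontinuous, and compute the optimal error (Theorems \ref{thm:error} and \ref{thm:threshold}).
\end{enumerate}

ICA is a matrix factorization problem of extensive rank. Mean-field equations for such problems were proposed in \cite{KKMSZ} and found to be inexact in \cite{MKMZ}. Exact results are available for rotationally invariant signals \cite{MKMZ,XMZK}. For i.i.d.\ factors, Semerjian \cite{Sem} conjectured universality with respect to the prior. Barbier, Camilli, Ko and Okajima \cite{BCKO} showed that it fails at high signal strength, and gave numerical evidence for a transition from a universal phase to a factorization phase. Our results establish such a transition for ICA and solve both phases.

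The proof draws on several earlier ideas. The formula has the structure of the replica formula for regression with rotationally invariant designs \cite{BMMK,LFSW}. Its matrix term is a Br\'ezin--Gross integral \cite{BG,GH}, and the associated estimator is a cleaning of cross-covariance singular values in the spirit of \cite{BBP}. Our replacement scheme is a discrete relative of adaptive interpolation \cite{BM}, with a contact-point argument as in \cite{Mou}. Lemma \ref{lem:sample} is related to conditional central limit theorems \cite{Ree}. Lemma \ref{lem:lan} combines the Peccati--Tudor theorem \cite{NP} with a decomposition of Gaussian polynomials similar to that of \cite{DS}.

\paragraph{Notational conventions.}
$H$ denotes Shannon or differential entropy. $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_\F$ is the Frobenius norm. An odd function acts on a square matrix through its singular values. For a law $P$ on $\R$, $I_P(\gamma)$ and $\mmse_P(\gamma)$ are the mutual information and minimum mean-squared error (MMSE) of $\sqrt\gamma\,u+z$, with $u\sim P$ and $z\sim\cN(0,1)$. We use freely that the derivative of the information in a signal-to-noise ratio is half the MMSE, and that the derivative of the MMSE is $-\E\|\Cov\|_\F^2$, where $\Cov$ is the posterior covariance \cite{GWSV}. Noise variables called $z$, $Z$ or $W$ are independent and standard Gaussian unless stated otherwise. Limits are as $K\to\infty$.

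\section{Mutual information of the rotation}\label{sec:main}

We observe
\[X=SO\in\R^{n\times K},\]
where $O$ is Haar-distributed on $O(K)$ and $S$ is independent of $O$, with i.i.d.\ entries distributed as $S_0$.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\alph*)]
\item $n/K\to\delta\in(0,\infty)$.
\item $S_0$ is symmetric, $\E S_0^2=1$ and $\E S_0^4<\infty$.
\item $S_0$ has a density with finite Fisher information $J$.
\end{enumerate}
\end{assumption}

After scaling, this includes the noisy model $X=\sqrt\lambda\,UO+W$ for any symmetric i.i.d.\ matrix $U$ with four moments, because $WO^\top$ is again white noise. In particular, $U$ may be discrete or sparse, as in orthogonal dictionary learning.

\subsection{Preliminaries on the two potentials}

\paragraph{Scalar potential.} For $\rho\ge0$, define
\begin{equation}\label{eq:psi}
\psi(\rho)=\sup_{t\ge0}\Big\{H(S_0+\sqrt t\,z)-H(S_0)-\tfrac12\log\big(1+(1+\rho)t\big)\Big\}.
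\end{equation}
This function is Lipschitz and non-increasing, with $\psi(0)=\KL(S_0\,\|\,\cN(0,1))$. Stam's inequality gives $H(S_0+\sqrt t z)-H(S_0)\le\frac12\log(1+Jt)$, so $\psi(\rho)=0$ for $\rho\ge J-1$.

\paragraph{Matrix potential.} Let $G,W\in\R^{n\times K}$ be independent standard Gaussian matrices. Let $\mu=\mu_{\delta,\rho}$ be the limiting singular value law of the cross-covariance matrix
\[K^{-1}\sqrt\rho\;G^\top(\sqrt\rho\,G+W).\]
It is compactly supported, and Wick's formula gives its moments. Put $r=\rho/(1+\rho)$ and
\[T(a)=\max_{0\le m<1}\Big\{am+\tfrac12\log(1-m^2)-\tfrac\delta2\log(1-rm^2)\Big\}.\]
For $a>0$, the maximizer $m(a)$ solves
\begin{equation}\label{eq:m}
a=\frac{m}{1-m^2}\Big(1-\delta r\,\frac{1-m^2}{1-rm^2}\Big).
\end{equation}
Both factors on the right are non-decreasing in $m$, the first strictly, so the root in $(0,1)$ is unique. We set $m(0)=0$ and define
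\begin{equation}\label{eq:Phi}
\Phi_\delta(\rho)=\frac\rho2+\frac14\log(1+\rho)-\frac1{2\delta}\int T(a)\,d\mu(a),\qquad
\cE_\delta(\rho)=1-\int m(a)^2\,d\mu(a).
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass},
\begin{equation}\label{eq:main}
\lim_{K\to\infty}\frac{I(O;X)}{nK}=\min_{0\le\rho\le J-1}\big\{\Phi_\delta(\rho)+\psi(\rho)\big\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:kl}We show below that $\Phi_\delta(\rho)$ is the information, per entry, in the regression model $Y=\sqrt\rho\,GO+W$ with known design $G$. Thus ICA behaves like this regression at an effective strength $\rho$, and $\psi(\rho)$ is the price of not observing the design. The relative entropy of $X$ from a white Gaussian matrix equals $nK\psi(0)-I(O;X)$. It is therefore $o(K^2)$ exactly when $\rho=0$ is a minimizer.
\end{remark}

\subsection{Proof idea}

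We replace the samples one at a time by samples with Gaussian sources, on which the statistician receives side information of an adaptively chosen strength. The effect of one replacement is computed in three steps.

First, given the other samples, a new sample is close in relative entropy to the output of a linear model, whose design is a function of the posterior mean $\hat O$ (Appendix \ref{app:sample}). Second, away from phase transitions, the posterior mean in any Gaussian channel is close to a Lipschitz function of the data (Lemma \ref{lem:regular}). Third, a Lipschitz random design that is equivariant under signed permutations obeys the replica formula for rotationally invariant designs (Appendix \ref{app:linear}).

After all replacements, the samples carry unequal amounts of side information. Submodularity reduces this to equal amounts (Lemma \ref{lem:replace}), which is the regression model of Remark \ref{rem:kl}. We solve that model in Appendix \ref{app:gauss}, and assemble the proof in Appendix \ref{app:main}.

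\section{Bayes-optimal estimation of the components}\label{sec:est}

The matrix $O$ is identifiable only up to $O\mapsto\Pi O$, where $\Pi$ is a signed permutation matrix. One may remove this ambiguity by minimizing over $\Pi$, or by observing the weak side information
\[V_\eta=\sqrt{\eta K}\,O+Z.\]
Let $\rho_*$ be the largest minimizer in \eqref{eq:main}, and set $\cE_*(\delta)=\cE_\delta(\rho_*)$.

\begin{theorem}\label{thm:error}
Under Assumption \ref{ass},
\[\lim_{\eta\downarrow0}\limsup_{K\to\infty}\Big|\frac1K\E\big\|O-\E[O\mid X,V_\eta]\big\|_\F^2-\cE_*(\delta)\Big|=0.\]
Moreover, every estimator $\hat O(X)$ satisfies $\liminf K^{-1}\E\min_\Pi\|\hat O-\Pi O\|_\F^2\ge\cE_*(\delta)$.
\end{theorem}

We say that an estimator $\hat O(X)$, possibly randomized, with $\|\hat O\|\le1$ achieves \emph{weak recovery} if $\liminf K^{-1}\E\max_\Pi\Tr(\hat O^\top\Pi O)>0$. This notion uses no side information. Define
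\[\delta_c=\inf\big\{\delta>0:\ \Phi_\delta(\rho)+\psi(\rho)<\psi(0)\text{ for some }\rho>0\big\}.\]

\begin{theorem}\label{thm:threshold}
Suppose Assumption \ref{ass} holds and $S_0$ is not Gaussian. Then $0<\delta_c<\infty$, and:
\begin{enumerate}[label=(\alph*)]
\item For $\delta<\delta_c$, we have $\cE_*(\delta)=1$ and weak recovery is impossible.
\item For $\delta>\delta_c$, weak recovery is possible.
\item The transition is discontinuous: $\lim_{\delta\downarrow\delta_c}\cE_*(\delta)<1$.
\end{enumerate}
\end{theorem}

The proofs are in Appendix \ref{app:est}.

\section{Conclusion}

We have found the mutual information and the recovery threshold of ICA in proportional dimension. Below the threshold, the data are within relative entropy $o(K^2)$ of white noise. Above it, the optimal error is that of a Gaussian regression problem with an explicit effective signal strength.

The results have three limitations. They require symmetric sources and an orthogonal mixing matrix. Without side information, we prove weak recovery and the lower bound $\cE_*$, but not that $\cE_*$ is attained. Finally, our estimator is not computationally efficient, and the evidence of \cite{AY} suggests that no efficient estimator exists when $n\asymp K$.

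\appendix

\section{Adding one sample}\label{app:sample}

We use three definitions throughout the appendices. The related auxiliary lemmas are in Appendix \ref{app:aux}.
\begin{itemize}
\item A law is \emph{smooth} if it has variance one and is the law of $\phi(g)$, with $g\sim\cN(0,1)$ and $\phi$ odd and Lipschitz.
\item Let $\theta\in\R^N$ with $\E\|\theta\|^2=O(N)$, and let $\mmse(s)$ be the MMSE of $\theta$ given $\sqrt s\,\theta+Z$ and any known auxiliary variables. A sequence of channels $\theta+Z$ is \emph{regular} if
\[\lim_{t\downarrow0}\limsup_N N^{-1}[\mmse(1-t)-\mmse(1+t)]=0.\]
\item $O$ is \emph{stable} given data $D$ if $\E\|\E[O\mid D,V]-\E[O\mid D]\|_\F^2=o(K)$ for all variables $V$ with $I(O;V\mid D)=o(K^2)$.
\end{itemize}

\begin{lemma}\label{lem:sample}
Let $O$ be stable given $D$, and let $u=\phi(g)\in\R^K$ be independent of $(O,D)$ with i.i.d.\ smooth entries. For fixed $\sigma>0$ and bounded $\lambda$, put
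\[\hat O=\E[O\mid D],\quad \xi=\sqrt\lambda(O-\hat O)^\top,\quad \Sigma=\lambda(\Id-\hat O^\top\hat O),\quad \Gamma=\sigma^2\Id+\Sigma.\]
Let $p(\cdot\mid u,D)$ be the conditional density of $w=\xi u+\sigma z$. Then the following are $o(K)$:
\[\E\KL\big(p(\cdot\mid u,D)\,\|\,\cN(0,\Gamma)\big),\quad \E\|\nabla_u\log p(w\mid u,D)\|^2,\quad \E\|\nabla_w\log p(w\mid u,D)+\Gamma^{-1}w\|^2.\]
\end{lemma}

\begin{proof}
Write $\sigma z=z_1+z_2$ with i.i.d.\ Gaussian halves. Let $w_1=\xi u+z_1$, and let $\cG$ be generated by $(D,g,w_1)$. Then $I(O;\cG\mid D)=O(K)$. Given $D$, both $\xi$ and $\xi\xi^\top$ are affine in $O$ with bounded coefficients. Stability therefore gives
\begin{equation}\label{eq:stab}
\E\|\E[\xi\mid\cG]\|_\F^2+\E\|\E[\xi\xi^\top\mid\cG]-\Sigma\|_\F^2=o(K).
\end{equation}

\paragraph{Dependence on $u$.} By exchangeability of $z_1,z_2$ and independence of $z_2$ from $(\xi,\cG)$,
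\[\nabla_u\log p(w\mid u,D)=2\sigma^{-2}\,\E\big[\E[\xi\mid\cG]^\top z_2\,\big|\,w,u,D\big].\]
With \eqref{eq:stab}, this proves the second claim. The Gaussian log-Sobolev inequality in $g$ then gives $I(u;w\mid D)=o(K)$.

\paragraph{The marginal of $w$.} Let $\varrho=w+\Gamma\nabla\log p(w\mid D)$. For a smooth field $f(w)$, which may depend on $D$,
\[\E\langle\varrho,f(w)\rangle=\E\langle\xi u,\bar f(w_1)\rangle-\E\Tr\Sigma\nabla\bar f(w_1),\qquad \bar f(w_1)=\E_{z_2}f(w_1+z_2).\]
Bessel's inequality bounds $\E\|\nabla\bar f\|_\F^2$ and $\E\|\nabla^2\bar f\|_\F^2$ by $C\E\|f\|^2$.

There is a bounded function $\tau$ such that $\E[u_jF(u_j)]=\E[F'(u_j)]+\E[\tau(g_j)F''(u_j)]$ for all smooth $F$. To see this, let $\chi^\sharp$ solve Stein's equation $\E[\chi(g)F(g)]=\E[\chi^\sharp(g)F'(g)]$. It is bounded when $\chi$ is centered and either Lipschitz or bounded. Take $\tau=(\phi^\sharp\phi'-1)^\sharp\phi'$. Denoting the columns of $\xi$ by $\xi_j$, we obtain
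\[\E\langle\varrho,f\rangle=\E\Tr(\xi\xi^\top-\Sigma)\nabla\bar f+\E\Big\langle\sum_j\tau(g_j)\xi_j^{\otimes3},\nabla^2\bar f\Big\rangle.\]
Both derivatives are $\cG$-measurable. Let $\xi'$ be a conditionally independent copy of $\xi$ given $\cG$, and let $Q=\xi^\top\xi'$. Then
\[\E\|\varrho\|^2\le o(K)+C\,\E\sum_{j,l}|Q_{jl}|^3.\]

Let $B_{jl}=\operatorname{sign}(Q_{jl})\mathbf 1\{|Q_{jl}|>\eps\}$. Since $\|Q\|\le C$, each row and column of $B$ has at most $C/\eps^2$ non-zero entries. So $\|B\|\le C/\eps^2$ and $H(B)=O(K\log K)$. The triple $(\cG,\xi,B)$ thus carries $O(K\log K)$ nats about $\xi'$ given $D$. By stability,
\[\E\langle B,Q\rangle=\E\big\langle\xi B,\E[\xi'\mid\cG,\xi,B]\big\rangle=o(K).\]
As $\sum|Q_{jl}|^3\le C\eps K+C\langle B,Q\rangle$, we get $\E\|\varrho\|^2=o(K)$. By the log-Sobolev inequality, $p(\cdot\mid D)$ has expected relative entropy $o(K)$ from $\cN(0,\Gamma)$. Adding $I(u;w\mid D)$ proves the first claim.

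\paragraph{The score in $w$.} The score equals $-2\sigma^{-2}\E[z_2\mid w,u,D]$. Apply the first claim to $w_1$. Under the Gaussian reference law, $z_2-\frac{\sigma^2}2\Gamma^{-1}w$ is a centered Gaussian vector independent of $(w,u)$, given $D$. The third claim follows from \eqref{eq:T1}.
\end{proof}

\section{Proof for Gaussian sources}\label{app:gauss}

Let $Y=\sqrt\rho\,GO+W$, and set $\Phi_K(\rho,\eta)=(nK)^{-1}I(O;Y,V_\eta\mid G)$.

\begin{proposition}\label{prop:gauss}
The normalized MMSE of $O$ given $(G,Y,V_\eta)$ converges to a continuous function $\cE(\rho,\eta)$ on $[0,\infty)^2$, with $\cE(\rho,0)=\cE_\delta(\rho)$. Locally uniformly,
\[\Phi_K(\rho,\eta)\to\Phi_\delta(\rho)+\frac1{2\delta}\int_0^\eta\cE(\rho,t)\,dt.\]
Moreover, $\Xi_\delta(\rho)=\frac12\log(1+\rho)-\Phi_\delta(\rho)$ satisfies $\Xi_\delta(0)=0$ and
\begin{equation}\label{eq:Xi}
\Xi_\delta'(\rho)=\frac1{2(1+\rho)^2}\int\frac{m(a)^2}{1-r\,m(a)^2}\,d\mu(a).
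\end{equation}
\end{proposition}

\begin{proof}
The posterior has Haar density $e^{K\Tr O^\top M}/\mathcal Z(M)$, where $M=K^{-1}(\sqrt\rho\,G^\top Y+\sqrt{\eta K}\,V_\eta)$.

\paragraph{Step 1: the posterior mean is a spectral function.} The function $\log\mathcal Z$ is convex and bi-invariant. So the posterior mean $\hat O$ shares its singular vectors with $M$, and its singular values $m_k\in[0,1]$ are ordered like those of $M$, which we call $a_k$. The divergence of $M\mapsto\hat O$ is $K\Tr\Cov(O)\le K^2$. The divergence formula for spectral functions \cite{CST} gives
\[\sum_{k<l}\Big(\frac{m_k-m_l}{a_k-a_l}+\frac{m_k+m_l}{a_k+a_l}\Big)\le K^2,\]
where we have dropped the non-negative diagonal terms, and ties are read by continuity.

Partition $[0,\infty)$ into bins of length at most $\eps$. Suppose bin $j$ holds a fraction $p_j$ of the $a_k$, and let $\Delta_j$ be the average of $|m_k-m_l|$ in this bin. The display gives $\sum p_j^2\Delta_j\le2\eps$, and monotonicity gives $\sum\Delta_j\le1$. Hence $\sum p_j\Delta_j\le\sqrt{2\eps}$. The second term in the display shows that the first bin contributes at most $\sqrt{2\eps}+o(1)$ to $K^{-1}\sum m_k$.

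Now $MO^\top$ is a polynomial in independent Gaussian matrices. So its norm is bounded with high probability, and $K^{-1}\Tr(MM^\top)^j$ and $K^{-1}\Tr(MM^\top)^jMO^\top$ converge in $L^2$. Taking posterior means in the latter,
\[K^{-1}\sum_k\delta_{a_k}\to\mu,\qquad K^{-1}\sum_ka_km_k\,\delta_{a_k}\to a\,m_*(a)\,d\mu(a)\]
in probability, for a law $\mu$ and a function $m_*$ with values in $[0,1]$ and $m_*(0)=0$.

Take bins whose positive endpoints are not atoms of $\mu$, and let $\eps\to0$. It follows that the empirical law of $(a_k,m_k)$ converges to that of $(a,m_*(a))$. In particular, $\hat O$ is within $\eps\sqrt K$ in $L^2$ of an odd polynomial in $M$, for any $\eps>0$, and the MMSE tends to $1-\int m_*^2d\mu$. This holds along any sequence $(\rho_K,\eta_K)\to(\rho,\eta)$, which proves continuity of $\cE$. By \eqref{eq:side}, $O$ is stable at $\eta=0$. From now on, $\eta=0$ and $\rho>0$.

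\paragraph{Step 2: identification of $m_*$.} Let $(g_i,y_i)$ be the rows of $(G,Y)$, and let $C_i$ be the posterior cross-covariance of $Oy_i$ and $O^\top g_i$. Integration by parts on $O(K)$ shows that $M-OM^\top O$ has posterior mean $(1-K^{-1})\hat O$. That is,
\begin{equation}\label{eq:SD}
M-\hat OM^\top\hat O-\frac{\sqrt\rho}K\sum_iC_i=(1-K^{-1})\hat O.
\end{equation}
Let $D'$ be the data without sample $i$, with corresponding matrices $M'$ and $\hat O'$. Put $\Gamma=\Id+\rho(\Id-\hat O'^\top\hat O')$. The density $p$ of $(g_i,y_i)$ given $D'$ is a Gaussian factor, separable in $g$ and $y$, times $\E[e^{\sqrt\rho\,g^\top Oy}\mid D']$. Therefore
\[\nabla_g\nabla_y^\top\log p=\sqrt\rho\,\hat O+\rho\,C_i.\]
By Lemma \ref{lem:sample}, the score of $p$ is within $o(\sqrt K)$ in $L^2$ of the score of the Gaussian model $y=\sqrt\rho\,\hat O'^\top g+\cN(0,\Gamma)$. So the two Fisher information matrices differ by $o(K)$ in expected trace norm. Comparing their $(g,y)$ and $(y,y)$ blocks gives
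\begin{equation}\label{eq:fisher}
\sqrt\rho\,\E[C_i\mid D']\approx\hat O'(\Gamma^{-1}-\Id),\qquad K-\rho\,\E\|(O-\hat O)^\top g_i\|^2=\E\Tr\Gamma^{-1}+o(K),
\end{equation}
with the first relation in the same sense.

We next check that $\E\|C_i\|_\F^2=o(K^2)$. Let $\xi^1,\xi^2$ be two posterior samples minus $\hat O$. Then $\|C_i\|_\F^2$ is at most $4\|y_i\|^2$ times the posterior mean of $|g_i^\top\xi^1\xi^{2\top}g_i|$. The signs $\epsilon_i$ of these $n$ numbers have entropy $O(K)$. Stability applied to $\xi^2$, given $\xi^1$ and the signs, shows that
\[\E\sum_i|g_i^\top\xi^1\xi^{2\top}g_i|=\E\big\langle G^\top\operatorname{diag}(\epsilon)G\,\xi^1,\xi^2\big\rangle=o(K^2).\]
Exchangeability of the samples and uniform integrability give the claim.

For an odd polynomial $\chi$, the norm $\|\chi(M)-\chi(M')\|_\F$ has bounded moments. So we may test \eqref{eq:SD} against $\chi(M)$, replace $\chi(M)$ by $\chi(M')$ in the term $C_i$, and use \eqref{eq:fisher}. By Step 1,
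\[\int\chi(a)\Big[a(1-m_*^2)+\delta m_*\Big(1-\frac1{1+\rho(1-m_*^2)}\Big)-m_*\Big]d\mu(a)=0.\]
The bracket thus vanishes $\mu$-a.e. This excludes $m_*=1$ and rearranges to \eqref{eq:m}. Hence $m_*=m$.

\paragraph{Step 3: integration.} Let $\Xi=\frac12\log(1+\rho)-\lim\Phi_K(\rho,0)$. The derivative of $\Phi_K$ in $\rho$ is $(2K)^{-1}\E\|(O-\hat O)^\top g_i\|^2$. So the second part of \eqref{eq:fisher} shows that the limit exists and that $\Xi'$ is the right side of \eqref{eq:Xi}. Also
\[\frac nK\Phi_K=\frac nK\rho-F_K,\qquad F_K=K^{-2}\E\log\mathcal Z(M),\qquad F_K'=K^{-1}\E\langle\hat O,\partial_\rho M\rangle.\]
Compare $F_K$ with $\mathcal T_K=K^{-1}\E\sum_kT(a_k)$. By the envelope theorem,
\[\mathcal T_K'=K^{-1}\E\langle m(M),\partial_\rho M\rangle+K^{-1}\E\sum_k\frac{\delta\,m(a_k)^2}{2(1+\rho)^2(1-r\,m(a_k)^2)}.\]

The function $m$ is continuous, except at $0$ when $\delta r>1$. In that case $\delta>1$, and we claim that $\mu(\{0\})=0$. Indeed, $MO^\top$ has the law of $\sqrt\rho\,R(\sqrt\rho\,R+W'/\sqrt K)$, where $R=(G^\top G/K)^{1/2}$ is well conditioned and $W'$ is a $K\times K$ Gaussian matrix. Centering the rows one at a time shows that $\E\log|\det(B+W')|\ge\E\log|\det W'|$ for any fixed $B$. Hence $K^{-1}\E\sum_k\log a_k\ge-C$, which proves the claim.

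In all cases, therefore, $\E\|\hat O-m(M)\|_\F^2=o(K)$, and $\mathcal T_K'-F_K'\to\delta\,\Xi'$. These derivatives are $O(\rho^{-1/2})$ near zero, so we may integrate:
\[\int T\,d\mu-\delta\big(\rho-\lim\Phi_K\big)=\delta\Big(\tfrac12\log(1+\rho)-\lim\Phi_K\Big).\]
Solving gives $\lim\Phi_K(\rho,0)=\Phi_\delta(\rho)$. Integrating the MMSE in $\eta$ finishes the proof, since $\Phi_K$ is uniformly Lipschitz.
\end{proof}

\section{Proof for linear models with Lipschitz designs}\label{app:linear}

Let $\omega=(\omega_0,\ldots,\omega_K)$ be independent standard Gaussian vectors, where $\omega_1,\ldots,\omega_K$ have a common dimension $O(K)$. Call $A(\omega)\in\R^{K\times K}$ \emph{admissible} if:
\begin{itemize}
\item $\|A\|\le\sqrt\lambda$, and $A$ is $O(K^{-1/2})$-Lipschitz in Frobenius norm;
\item permuting $\omega_1,\ldots,\omega_K$ permutes the columns of $A$;
\item negating $\omega_j$, for $j\ge1$, negates column $j$ and fixes the others.
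\end{itemize}
For smooth $P$ and $u\sim P^{\otimes K}$, let $I_P(A)=I(u;Au+z)$. Define
\[I_h(A)=\tfrac12\log\det\big((1+h)\Id+A^\top A\big),\qquad \Psi(h)=\max_{0\le\gamma\le\lambda}\big\{I_P(\gamma)-\tfrac12\log(1+h+\gamma)\big\}.\]
Note that $I_h(A)$ is the information for a Gaussian vector $u$ that is also observed through $\sqrt h\,u+z'$.

\begin{proposition}\label{prop:linear}
Let $A$ be admissible, with $\lambda$ bounded. For any bounded $\bar h\ge2/\mmse_P(2\lambda+2)$,
\[K^{-1}\E I_P(A)=\min_{0\le h\le\bar h}\big\{K^{-1}\E I_h(A)+\Psi(h)\big\}+o(1).\]
\end{proposition}

\subsection{One coordinate sees a Gaussian channel}

\begin{lemma}\label{lem:lan}
Let $v$ be a standard Gaussian vector of dimension $O(K)$. Let $a(v)\in\R^K$ be odd and $B(v)\in\R^{K\times(K-1)}$ be even, both bounded in operator norm and $O(K^{-1/2})$-Lipschitz in Frobenius norm. Let $u\in\R^{K-1}$ have independent entries with law $P$ or $\cN(0,1)$. Let $\tilde u=\Lambda u+\tilde z$, where $\Lambda$ is diagonal with entries bounded above and away from zero. Put $B_0=\E B$, and suppose the channel $(B_0u+z,\tilde u)$ is regular.

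Then there is $\gamma\in[0,\E\|a\|^2]$ such that, for $u_0\sim\pi\in\{P,\cN(0,1)\}$ and uniformly over bounded $h$,
\[I\big(u_0;\ au_0+Bu+z,\ \tilde u,\ \sqrt h\,u_0+z_0\mid v\big)=I_\pi(\gamma+h)+o(1).\]
\end{lemma}

\begin{proof}
Define $\gamma$ by requiring equality for Gaussian $\pi$ and $h=0$. Revealing $u$ shows that $\gamma\le\E\|a\|^2$. By equicontinuity in $h$, it suffices to fix $h$ and take limits along an arbitrary free ultrafilter. By Lemma \ref{lem:entropy}, we may replace $\pi$ by a finitely supported law. The information is then continuous in the total variation distance between experiments, and under convergence in law of mutually contiguous likelihood ratios \cite[Chapters 6 and 9]{vdV}. We show that the experiment is arbitrarily close to ones that converge to a Gaussian shift.

Take as reference the law under which $y=B_0u+z$, with $v$ independent. Write $\langle\cdot\rangle$ for the posterior average of $\xi=(u,z)$ under this law, and $\xi^1,\xi^2,\ldots$ for posterior samples. Each $\xi^i$ has the prior law, and they are jointly independent of $v$. With $\Delta=B-B_0$, the likelihood ratio for $u_0=t$ is
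\[L_t=\langle e^{Q(b)}\rangle,\qquad Q(b)=z^\top b-\tfrac12\|b\|^2,\qquad b=ta+\Delta u.\]
Changing $(a,\Delta)$ by $\eps$ in $L^2$ changes each law by $O(\eps)$ in total variation. Also $\E[Qe^Q]=\frac12\E\|b\|^2$, so $e^Q$ is uniformly integrable.

\paragraph{Step 1: overlaps concentrate.} Let $R$ be deterministic with $\|R\|=O(1/K)$. Then $\xi^{1\top}R\xi^1$ concentrates, since the entries of $\xi^1$ are independent. By Lemma \ref{lem:regular}(b), $\xi^{1\top}R\xi^2-\langle\xi\rangle^\top R\langle\xi\rangle\to0$ in probability. By Lemma \ref{lem:regular}(a), $\langle\xi\rangle$ is within $\eps\sqrt K$ in $L^2$ of a Lipschitz function of Gaussian variables. So $\xi^{1\top}R\xi^2$ also concentrates.

\paragraph{Step 2: Hermite expansion.} Expand $a$ and $\Delta$ in Wiener chaoses of $v$. The degrees are odd for $a$, and even and positive for $\Delta$. The Dirichlet energies are bounded, so truncation at a large degree causes a small error in $L^2$.

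A kernel of degree $p$ is a tensor with $p$ symmetric \emph{input} indices, paired with $v$, and one or two \emph{output} indices. We consider sequences of kernels with bounded Frobenius norm. Call such a sequence \emph{flat} if every matricization having only input indices on one side (at least one) has operator norm $O(K^{-1/2})$. Call it \emph{diffuse} if every matricization with two non-empty sides has operator norm $o(1)$. A flat kernel with one output index is diffuse.

The kernels of an $O(K^{-1/2})$-Lipschitz map $F$ are flat. Indeed, write $v=(v_1+v_2)/\sqrt2$, and let $\mathcal I(v_1)$ be the multiple integral of a unit tensor $\mathsf t$ of order $q\ge1$. The Poincar\'e inequality gives $\|\E_{v_1}[F(v)\mathcal I(v_1)]\|=O(K^{-1/2})$ for each $v_2$. The kernel of degree $p-q$ of this function of $v_2$ is a constant multiple of the $p$th kernel of $F$ contracted with $\mathsf t$.

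\paragraph{Step 3: decomposition of $\Delta$.} Fix a kernel $f$ of $\Delta$, of degree $p$. Bounded sequences of kernels, modulo null sequences, form a Hilbert space along the ultrafilter. Consider the closed span of the symmetrized products $f'\otimes f''$, where $f',f''$ are flat kernels with one output index and degrees adding to $p$. Degree zero is allowed. These products are flat.

We claim that the component $f^\perp$ of $f$ orthogonal to this span is diffuse. It is a limit of flat kernels $\tilde f$, so only matricizations that separate the two output indices need checking. Suppose one of these has norm $c>0$. Then the same matricization of a nearby $\tilde f$ has top singular value $c'\ge c/2$, with unit singular vectors $f',f''$. Since $c'f'$ is the contraction of $\tilde f$ with $f''$, the kernel $f'$ is flat, and likewise $f''$. But then $\langle f^\perp,f'\otimes f''\rangle\ge c'-\|f^\perp-\tilde f\|_\F>0$, a contradiction.

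By the product formula and flatness, the multiple integral of $f'\otimes f''$ is the outer product of the two multiple integrals, up to $O(K^{-1/2})$ in $L^2$. So, up to an arbitrarily small error, we may assume
\[\Delta=\sum_kp_kq_k^\top+\Delta'.\]
Here the sum is finite, and $p_k,q_k$ are vector-valued multiple integrals with flat kernels whose degrees have the same parity. The remainder $\Delta'$ is a finite sum of even chaoses with diffuse kernels.

\paragraph{Step 4: a central limit theorem.} Consider a complete contraction of diffuse tensors, with no tensor contracted with itself. It is $o(1)$ unless each tensor is contracted with only one other. Indeed, if a tensor has two neighbors, bound the value by the operator norm of the matricization separating the indices shared with one neighbor, times the Frobenius norms of the other tensors.

Wick's formula now shows that inner products among the $p_k$, the $q_k$ and the components of $a$ converge in $L^2$ to constants, which vanish for different degrees. It also shows that $\|\Delta'\|_\F^2$ concentrates and that $\E\Tr(\Delta'\Delta'^\top)^2\to0$. In particular $\|\Delta'u\|^2$ concentrates, and $p^\top\Delta'u\to0$ in probability for each of the above vectors $p$.

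For a sample $\xi^i$, consider the variables $z^\top p_k$ and $u^\top q_k$, and the chaos components of $z^\top a$ and $z^\top\Delta'u$. Given the samples, these are multiple integrals in $v$. Each non-trivial self-contraction of their kernels has squared norm $o(1)$ in expectation. This statement involves a single sample, which has independent entries. For Gaussian $u$ it follows from the rule above, because the four copies of the kernel are joined in a cycle. For smooth entries it follows from the contraction principle, since $|\phi(g)|\le C|g|$.

The Peccati--Tudor theorem \cite[Theorems 5.2.7 and 6.2.3]{NP} states that multiple integrals with convergent covariances and vanishing self-contractions are asymptotically jointly Gaussian. It applies here, conditionally on any finite number of samples. The variables of odd degree are then asymptotically independent of those of even degree. Their conditional covariances have the form $\xi^{i\top}R\xi^j$ with $\|R\|=O(1/K)$, by flatness. By Step 1, the vector $G^i$ of odd variables of sample $i$ therefore converges, jointly in $i$, to $G_*+G_i$. Here $G_*,G_1,G_2,\ldots$ are independent centered Gaussian vectors, the $G_i$ are identically distributed, and the covariances are deterministic.

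\paragraph{Step 5: the likelihood ratio.} Write $b=b_o+b_e$, where $b_o$ collects $ta$ and the terms $p_kq_k^\top u$ with odd degrees. By Step 4, $b_o^\top b_e\to0$. Also $Q(b_o)=\mathsf q(t,G)+o_P(1)$ for a fixed polynomial $\mathsf q$ of total degree at most two, while $Q(b_e)$ is asymptotically a polynomial in the even variables.

Let $F$ and $F'$ be bounded continuous functions of the odd and even variables, respectively. Then
\[\E\big(\langle FF'\rangle-\langle F\rangle\langle F'\rangle\big)^2=\E\big\langle(F^1-F^2)(F^3-F^4)F'^1F'^3\big\rangle\to0,\]
by conditional independence and exchangeability of the limit. Truncating the exponentials and using uniform integrability, we get $L_t=\langle e^{Q(b_o)}\rangle\langle e^{Q(b_e)}\rangle+o_P(1)$. The second factor does not depend on $t$, and it is bounded away from zero in probability by Jensen's inequality. By the method of moments and truncation, the first factor converges in finite-dimensional laws to $\E_{G_1}e^{\mathsf q(t,G_*+G_1)}$.

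This is a finite Gaussian integral, so its logarithm is quadratic in $(t,G_*)$. Hence $\log(L_t/L_0)$ converges to $t\ell-\gamma't^2/2$ for a random $\ell$ and a constant $\gamma'$. The law at $t=0$ is contiguous to the reference law, so the limit has this form under it as well. The laws for different $t$ are mutually contiguous, since their relative entropies are bounded. Therefore $\E e^{t\ell-\gamma't^2/2}=1$ for all $t$, and $\ell\sim\cN(0,\gamma')$. The limit is a Gaussian shift experiment. Letting the approximation errors tend to zero gives $\gamma'\to\lim\gamma$, and completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}

Fix $\zeta\in(0,1)$. We apply Lemma \ref{lem:replace} with the coordinates of $u$ as units. A coordinate of type $P$ has law $P$ and side information of strength $\zeta$. A coordinate of type $h$ is Gaussian with side information of strength $h+\zeta$. The function $f_\tau$ is the expected information divided by $K$. Its mixed derivatives in the $h_j$ are non-positive, because more side information lowers each MMSE.

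Consider a regular sequence $(\tau,s)$ and a coordinate $j$ of type $P$. By the chain rule, changing the type of $j$ changes only the term $I(u_j;\text{data})$. Condition on $\omega_{-j}$, and set $v=\omega_j$. Let $a$ be column $j$ of $\sqrt sA$, and let $B$ be the other columns.

By the Poincar\'e inequality and Lemma \ref{lem:entropy}, passing to the design $B_0$ changes the expected information by $O(\sqrt K)$. So that channel is regular on average over $\omega_{-j}$. The MMSE gaps in the definition of regularity are non-negative. Markov's inequality at $t=2^{-k}$ thus gives events of probability at least $1-\eps$ on which every sequence of $\omega_{-j}$ is regular. By Lemma \ref{lem:lan},
\begin{equation}\label{eq:step}
K\big(f_\tau(s)-f_{\tau[h]}(s)\big)=\E\Big[I_P(\gamma+s\zeta)-\tfrac12\log\big(1+\gamma+s(h+\zeta)\big)\Big]+o(1),
\end{equation}
where $\gamma=\gamma(\omega_{-j})\in[0,s\lambda]$. For every $h$, the right side is at most $\Psi(h)+C(|s-1|+\zeta)+o(1)$.

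For the matching lower bound, we first show that $\gamma$ concentrates. Let $e_l(\omega)$ be the MMSE of $u_l$ given the design. For $\mathcal J\subset\{1,\ldots,K\}$, let $I_{\mathcal J}(\omega)$ be the information after adding side information of strength $t$ on $\mathcal J$. Then $(I_{\mathcal J}-I_\emptyset)/t$ approximates $\frac12\sum_{l\in\mathcal J}e_l$. The error is at most the drop in total MMSE when this side information is added to all coordinates. By regularity, the expectation of this drop is at most $\eps_tK$, with $\eps_t\to0$ as $t\to0$.

Each $I_{\mathcal J}$ is $O(1)$-Lipschitz in $\omega$, by Lemma \ref{lem:entropy}. Gaussian concentration and a union bound over $\mathcal J$ give
\[\sum_l\E|e_l-\E e_l|\le C\sqrt K/t+C\eps_tK.\]
The coordinates of type $P$ are exchangeable and form a positive fraction, so $e_j$ concentrates. Differentiating Lemma \ref{lem:lan} in $h$, which is allowed by concavity, gives $\E_ve_j=\mmse_P(\gamma+s\zeta)+o_P(1)$. Since $\mmse_P$ is strictly decreasing, $\gamma$ concentrates around a deterministic value $\gamma_0$.

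Choose $h$ so that $1+\gamma_0+s(h+\zeta)=1/\mmse_P(\gamma_0+s\zeta)$. The function $x\mapsto1/\mmse_P(x)-x$ is non-decreasing from the value $1$, because $-\mmse_P'\ge\mmse_P^2$. It follows that $h\in[0,\bar h]$, and that the bracket in \eqref{eq:step} is maximized over $\gamma\ge0$ at $\gamma_0$. So \eqref{eq:step} is at least $\Psi(h)-C(|s-1|+\zeta)-o(1)$. Apply Lemma \ref{lem:replace} and let $\zeta\to0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We prove the stronger statement that, for each $\eta\ge0$,
\begin{equation}\label{eq:eta}
\frac{I(O;X,V_\eta)}{nK}\to\min_{\rho\ge0}\Big\{\Phi_\delta(\rho)+\psi(\rho)+\frac1{2\delta}\int_0^\eta\cE(\rho,t)\,dt\Big\}.
\end{equation}
The minimum may be restricted to $\rho\le J-1$, since $\Phi_K(\rho,\eta)$ increases with $\rho$. Both sides are Lipschitz in $\eta$, so we assume $\eta>0$.

\paragraph{Reduction to smooth sources with noise.} We have
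\[I(O;X,V_\eta)=I(O;V_\eta)+H(X\mid V_\eta)-nKH(S_0).\]
Fisher information is convex and rotationally invariant. By de Bruijn's identity, adding $\cN(0,\eps)$ noise to the sources changes each of these entropies by at most $\eps JnK/2$. After renormalizing the variance, it changes $\psi$ by $O(\eps)$, uniformly in $\rho$. With this noise present, Lemma \ref{lem:entropy} lets us replace the original source by a smooth law $P$ that is close in $W_2$. We may therefore assume that the samples are
\[x_i=\sqrt\lambda\,O^\top u_i+w_i,\qquad u_i\sim P^{\otimes K},\quad w_i\sim\cN(0,\Id).\]

\paragraph{Replacing one sample.} We apply Lemma \ref{lem:replace} with the samples as units. A sample of type $h$ has a Gaussian source $u_i$ and side information $\tilde u_i=\sqrt h\,u_i+z_i$. A sample of type $P$ has side information of strength zero. Let $U$ have rows $u_i$, and let $f_\tau$ be the information between $(U,O)$ and all data, including $V_\eta$, divided by $nK$.

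Consider a regular sequence $(\tau,s)$, and absorb $s$ into $(\lambda,h,\eta)$. Let $D$ be the data without sample $i$. Its information differs from the total by $O(K)$, so $D$ is also regular. Its signal contains $\sqrt{\eta K}\,O$, so $O$ is stable given $D$ by \eqref{eq:side}.

Sample $i$ contributes $I(u_i;\tilde u_i)+H(x_i\mid D,\tilde u_i)-H(w_i)$. Apply Lemma \ref{lem:sample} with $\sigma^2=1/2$. By Talagrand's inequality and Lemma \ref{lem:entropy}, used with the other half of the noise, we may replace $x_i$ by $\sqrt\lambda\,\hat O^\top u_i+\cN(0,\Id+\Sigma)$ at a cost $o(K)$. The contribution becomes $\frac12\E\log\det(\Id+\Sigma)$ plus $\E I_P(A)$ or $\E I_h(A)$, according to the type, where
\[A=\sqrt\lambda\,(\Id+\Sigma)^{-1/2}\hat O^\top.\]

We claim that $A$ is within $\eps\sqrt K$ in $L^2$ of an admissible design, for any $\eps>0$. Generate $O$ as the polar factor of a Gaussian matrix $\Omega$. Let $\omega_j$ collect row $j$ of $\Omega$, row $j$ of the noise in $V_\eta$, and column $j$ of the Gaussian matrices that generate $U$ and its side information. Let $\omega_0$ collect the $w_l$. A signed permutation of $\omega_1,\ldots,\omega_K$ acts by $(U,O)\mapsto(U\Pi^\top,\Pi O)$, and it preserves the prior.

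By Lemma \ref{lem:regular}(a), $\sqrt K\hat O$ is close to an equivariant Lipschitz function of $D$. In the formula for $D$, replace $U$ by its projection onto $\{\|U\|\le C\sqrt K\}$. Replace $O$ by the projection of $\Omega/(\eps'\sqrt K)$ onto $\{\|\cdot\|\le1\}$. Then $D$ becomes an equivariant Lipschitz function of $\omega$. By the quarter-circle law, it changes by an arbitrarily small multiple of $K$ in $L^2$ when $\eps'$ is small. Finally, project the resulting approximation of $\hat O$ onto $\{\|\cdot\|\le1\}$ and insert it in the formula for $A$. This proves the claim.

Both $I_P(A)$ and $I_h(A)$ are $\sqrt K$-Lipschitz in $A$, by Lemma \ref{lem:entropy}. Proposition \ref{prop:linear} therefore verifies the hypothesis of Lemma \ref{lem:replace}, for any large $\bar h$. Undoing the scaling by $s$ changes $\Psi$ by $O(|s-1|)$. We conclude that
\[f_P(1)=\min_{0\le h\le\bar h}\{f_h(1)+\Psi(h)\}+o(1).\]

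\paragraph{Change of variables.} Put $v=1/(1+h)$ and $\rho=\lambda(1-v)/(1+\lambda v)$. The chain rule gives
\[f_P(1)=\frac{I(O;X,V_\eta)}{nK}+I_P(\lambda),\qquad f_h(1)=\tfrac12\log(1+h)+\tfrac12\log(1+\lambda v)+\Phi_K(\rho,\eta).\]
The source is $S_0=(\sqrt\lambda u+z)/\sqrt{1+\lambda}$. Substituting $\gamma=\lambda/(1+(1+\lambda)t)$ in \eqref{eq:psi} gives
\[\psi(\rho)=\max_{0\le\gamma\le\lambda}\Big\{I_P(\gamma)-I_P(\lambda)+\tfrac12\log\frac{1+\lambda v}{1+\gamma v}\Big\}.\]
Hence $f_h(1)+\Psi(h)-I_P(\lambda)=\Phi_K(\rho,\eta)+\psi(\rho)$. As $h$ ranges over $[0,\infty)$, $\rho$ ranges over $[0,\lambda)$, which contains $[0,J-1]$. Proposition \ref{prop:gauss} now yields \eqref{eq:eta}. \qed

\section{Proofs for estimation}\label{app:est}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The left side of \eqref{eq:eta} is concave in $\eta$, and its derivative is $K/(2n)$ times the normalized MMSE. The function $\cE$ is continuous and non-increasing in $\rho$. So the right derivative of the limit at $\eta=0$ is $\cE_\delta(\rho_*)/(2\delta)$. The first claim follows by concavity.

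For the second, let $\Pi$ attain the minimum. Then $\Pi^\top\hat O$ is a function of $(X,\Pi)$, and $H(\Pi)=O(K\log K)$. By \eqref{eq:side}, its normalized error is at least the normalized MMSE given $(X,V_\eta)$, minus $o(1)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $P_0$ be the law of $S_0$. Substituting $\gamma=1/t$ in \eqref{eq:psi},
\[\Phi_\delta(\rho)+\psi(\rho)-\psi(0)=\tilde\psi(\rho)-\Xi_\delta(\rho),\qquad \tilde\psi(\rho)=\sup_{\gamma\ge0}\Big\{I_{P_0}(\gamma)-\tfrac12\log\Big(1+\frac\gamma{1+\rho}\Big)\Big\}.\]
The fourth moment assumption gives $I_{P_0}(\gamma)=\gamma/2-\gamma^2/4+o(\gamma^2)$. Taking $\gamma$ to be a large multiple of $\rho$ shows that $\tilde\psi(\rho)/\rho^2\to\infty$ as $\rho\to0$. Also $\tilde\psi$ is non-decreasing.

Equation \eqref{eq:m} gives $m(a)\le a/(1-\delta r)$ when $\delta r<1$, and $\int a^2d\mu=\delta\rho(1+\rho+\delta\rho)$. So \eqref{eq:Xi} gives $\Xi_\delta(\rho)\le C\delta\rho^2$ whenever $\delta r\le1/2$ and $\delta,\rho$ are bounded. This shows that $\delta_c>0$. It also shows that for $\delta$ in a bounded set, no minimizer lies in $(0,\rho_0)$, for some $\rho_0>0$.

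The Gaussian maximum entropy bound gives $\Phi_\delta(\rho)\le\log(1+\delta\rho)/(2\delta)$. Since $\psi(J-1)=0<\psi(0)$, we have $\delta_c<\infty$.

\paragraph{Parts (a) and (c).} Information is concave in the number of conditionally i.i.d.\ samples, so $\delta\Xi_\delta(\rho)$ is convex in $\delta$. For $\rho>0$, we have $\Xi_\delta(\rho)>0$ by \eqref{eq:Xi}, and $\Xi_\delta(\rho)\to0$ as $\delta\to0$. Hence $\Xi_\delta(\rho)$ is strictly increasing in $\delta$. It follows that $\rho_*=0$ for $\delta<\delta_c$, and that $\rho_*>0$ for $\delta>\delta_c$.

In the first case $\cE_*=1$. Weak recovery is then impossible, since a small multiple of a successful estimator would contradict Theorem \ref{thm:error}. For $\delta$ slightly above $\delta_c$, we have $\cE_*(\delta)\le\cE_{\delta_c}(\rho_0)<1$. Since $\cE_*$ is non-increasing, this proves (c).

\paragraph{Part (b).} Fix $\delta'\in(\delta_c,\delta)$. We build a list of candidates from the first $\lfloor\delta'K\rfloor$ samples $X'$, and select one using the remaining $n''$ samples.

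Let $B(V)=\E[O\mid X',V_\eta=V]$, so that $\|B\|\le1$. Call $B$ \emph{good} if $\Tr BO^\top\ge qK$. By Theorem \ref{thm:error}, there is $q>0$, independent of $\eta$, such that $B(V_\eta)$ is good with probability at least $q$ for large $K$.

We have $I(O;V_\eta\mid X')\le\eta K^2/2$. So the log-ratio of $p(V_\eta\mid O)$ to $p(V_\eta\mid X')$ exceeds $\sqrt\eta K^2/2$ with probability at most $\sqrt\eta+o(1)$. Take $\eta$ small. Then, with probability at least $q/4$ over $(O,X')$, a draw $V\sim p(\cdot\mid X')$ gives a good $B(V)$ with probability at least $(q/4)e^{-\sqrt\eta K^2/2}$. A list of $\lceil e^{\sqrt\eta K^2}\rceil$ independent draws therefore contains a good candidate with probability at least $q/4-o(1)$.

For a finite set $\mathcal T\subset\R$, a source vector $s$, and $b\in\R^K$ with $\|b\|\le1$, define
\[d(b)=\max_{t\in\mathcal T}\big|\E\cos(t\,b^\top s)-e^{-t^2\|b\|^2/2}\big|.\]
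We can choose $\mathcal T$ and $c>0$, independent of $K$, so that $\|b\|_\infty\ge q/2$ implies $d(b)\ge c$. Otherwise, by compactness, some Gaussian law would have a non-zero multiple of $S_0$ as an independent summand, contradicting Cram\'er's theorem. Conversely, Lindeberg's argument gives $d(b)\le C\|b\|_\infty^2$.

Let $\bar d(B)$ be the average of $d$ over the rows of $BO^\top$. A good candidate has $\bar d\ge cq/2$. Since $Bx_i=BO^\top s_i$, we can estimate $\bar d(B)$ by replacing the expectations with averages over the held-out samples. This estimate has bias $o(1)$, and it is $O(1/K)$-Lipschitz in the held-out source matrix, uniformly in $B$.

Couple the sources with a smooth law that is $\eps$-close in $W_2$. This changes all estimates and all values $\bar d$ by $O(\eps)$ with high probability. Gaussian concentration then bounds the probability of an error larger than $C\eps$ by $e^{-c_\eps K^2}$ for each candidate. For small $\eta$, a union bound covers the whole list.

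Let $\hat O$ be the candidate with the largest estimate. With probability bounded away from zero, $\bar d(\hat O)\ge cq/4$. A positive fraction of the rows of $\hat OO^\top$ then contain an entry of size at least some $c'>0$. Each column contains at most $1/c'^2$ such entries, so a positive fraction of them lie in distinct rows and columns. Complete this matching to a permutation, and choose signs so that every term is non-negative. This gives weak recovery.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}

We record a form of the Gaussian transport inequality. Suppose that under $\mathbb P$, a vector $V\sim\cN(0,\Gamma)$ is independent of a $\sigma$-field $\mathcal F$. Then, for any law $\mathbb Q$,
\begin{equation}\label{eq:T1}
\E_{\mathbb Q}\|\E_{\mathbb Q}[V\mid\mathcal F]\|^2\le2\|\Gamma\|\KL(\mathbb Q\,\|\,\mathbb P).
\end{equation}
The next lemma is a version of the Wasserstein continuity of entropy \cite{PW}.

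\begin{lemma}\label{lem:entropy}
Let $\theta,\theta'\in\R^N$ be independent of $Z$. Then
\[|H(\theta+Z)-H(\theta'+Z)|\le\sqrt N\,(\E\|\theta-\theta'\|^2)^{1/2}.\]
The factor $\sqrt N$ may be dropped if $\theta-\theta'$ lies on a fixed line. The same holds conditionally on variables independent of $Z$.
\end{lemma}

\begin{proof}
Along $\theta_t=\theta+t(\theta'-\theta)$, the derivative of the entropy is $\E\langle\E[Z\mid\theta_t+Z],\theta'-\theta\rangle$. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $D=\theta+Z\in\R^N$ be regular, with no auxiliary variables, and let $\hat\theta=\E[\theta\mid D]$.
\begin{enumerate}[label=(\alph*)]
\item For each $\eps>0$ there is a map $m$, with Lipschitz constant independent of $N$, such that $\limsup N^{-1}\E\|m(D)-\hat\theta\|^2\le\eps$. It commutes with every orthogonal map that preserves the law of $\theta$.
\item $\E\|\Cov(\theta\mid D)\|_\F=o(N)$.
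\end{enumerate}
Moreover, for any signal $\theta$, any data $D,V$, and $t>0$,
\begin{equation}\label{eq:side}
\mmse(\theta\mid D,V)\ge\mmse(\theta\mid D,\sqrt t\,\theta+Z')-\frac2t\,I(\theta;V\mid D).
\end{equation}
\end{lemma}

\begin{proof}
(a) The function $\mathcal F(d)=\log\E e^{\langle d,\theta\rangle-\|\theta\|^2/2}$ is convex, and $\nabla\mathcal F(D)=\hat\theta$. Let $m$ be the Yosida approximation of its gradient, defined by $m(d)=\nabla\mathcal F(d-\kappa m(d))$. It is $1/\kappa$-Lipschitz and equivariant, and $\|m\|\le\|\nabla\mathcal F\|$.

Let $\mathbb P$ be the law of $(\theta,D)$. Under $\mathbb Q$, let $D$ have the same marginal, and draw $\theta$ from the posterior at $D-\kappa m(D)$, which has mean $m(D)$. By convexity,
\[\KL(\mathbb Q\,\|\,\mathbb P)=\E\big[\mathcal F(D)-\mathcal F(D-\kappa m)-\kappa\|m\|^2\big]\le\kappa\E\|\hat\theta\|^2\le C\kappa N.\]
Let $D'=D+\sqrt t\,Z'$ with $t\le1$, and let $\hat\theta'=\E_{\mathbb P}[\theta\mid D']$. Under $\mathbb P$, the vector $\sqrt t(D-\theta)-Z'$ is $\cN(0,(1+t)\Id)$ and independent of $D'$. The pair $(D,Z')$ has the same law under both measures. So \eqref{eq:T1} gives
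\[\E\|\E[m(D)\mid D']-\hat\theta'\|^2\le C\kappa N/t.\]
Expanding the square and using $\|m\|\le\|\hat\theta\|$,
\[\E\|m(D)-\hat\theta'\|^2\le\E\|\hat\theta\|^2-\E\|\hat\theta'\|^2+CN\sqrt{\kappa/t}.\]
Here $\E\|\hat\theta\|^2-\E\|\hat\theta'\|^2=\E\|\hat\theta-\hat\theta'\|^2=\mmse(1/(1+t))-\mmse(1)$. Choose $t$ small, and then $\kappa$ small.

(b) For some $s\in[1,1+t]$, the posterior covariance at strength $s$ has expected squared Frobenius norm at most $CN/t$. By the law of total variance, $\Cov(\theta\mid D)$ is the conditional expectation of this covariance, plus a positive semidefinite matrix of expected trace $\mmse(1)-\mmse(s)$. Let $N\to\infty$ and then $t\to0$.

For \eqref{eq:side}, put $D^+=\sqrt t\,\theta+Z'$. Concavity in $t$ and the chain rule give
\[\tfrac t2\mmse(\theta\mid D,D^+)\le I(\theta;D^+\mid D)\le I(\theta;V\mid D)+\tfrac t2\mmse(\theta\mid D,V).\qedhere\]
\end{proof}

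For the last lemma, consider a Gaussian channel built from $\mathsf n\to\infty$ units. Each unit has type $P$ or a type $h\in[0,\bar h]$. For an assignment $\tau$ of types, let $f_\tau(s)$ be the mutual information, divided by a number of the order of the dimension, when all signal-to-noise ratios are multiplied by $s\in[1/2,2]$. Write $f_P$ and $f_h$ for the constant assignments. Write $\tau[h]$ for $\tau$ with a given unit of type $P$ changed to type $h$.

\begin{lemma}\label{lem:replace}
Suppose that $f_\tau$ is uniformly Lipschitz in $s$, and that changing one type changes it by $O(1/\mathsf n)$. Suppose that on assignments without type $P$, the value $f_\tau(1)$ is a symmetric function of $(h_1,\ldots,h_{\mathsf n})$ with non-positive mixed second derivatives. Let $\Psi$ be bounded. Suppose that along every regular sequence $(\tau,s)$ with a positive fraction of units of type $P$,
\[\Big|\max_h\big\{\mathsf n\big(f_\tau(s)-f_{\tau[h]}(s)\big)-\Psi(h)\big\}\Big|\le C|s-1|+\zeta+o(1).\]
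Then $|f_P(1)-\min_h\{f_h(1)+\Psi(h)\}|\le\zeta+o(1)$.
\end{lemma}

\begin{proof}
Let $\tilde f_\tau=\min_s\{f_\tau(s)+(s-1)^2/\eps\}$. The minimizer $s_\tau$ is $1+O(\eps)$, and $\tilde f_\tau=f_\tau(1)+O(\eps)$. At $s_\tau$, the concave function $f_\tau$ is touched from below by a parabola of curvature $2/\eps$. So every sequence $(\tau,s_\tau)$ is regular, and it remains so when one type is changed. The hypothesis thus holds uniformly over these pairs, provided at least $\eps\mathsf n$ units have type $P$. The remaining steps below cost $O(\eps)$ in total.

Start from the constant assignment $h$, and change the units to type $P$ one at a time. Evaluate both functions at the minimizer for the current assignment. Each step then raises $\tilde f$ by at most $(\Psi(h)+C\eps+\zeta+o(1))/\mathsf n$. This gives the upper bound on $f_P(1)$.

Conversely, start from the constant assignment $P$. At step $i$, evaluate at the current minimizer and choose $h_i$ attaining the maximum in the hypothesis. This lowers $\tilde f$ by at least $(\Psi(h_i)-C\eps-\zeta-o(1))/\mathsf n$. Hence
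\[f_P(1)\ge f_{(h_1,\ldots,h_{\mathsf n})}(1)+\frac1{\mathsf n}\sum_i\Psi(h_i)-C\eps-\zeta-o(1).\]
Non-positive mixed derivatives imply $f_\tau+f_{\tau'}\ge f_{\tau\vee\tau'}+f_{\tau\wedge\tau'}$. Apply this along a sorting network to the $\mathsf n$ cyclic shifts of $(h_1,\ldots,h_{\mathsf n})$. Sorting coordinatewise turns these shifts into the constant assignments $h_i$. By symmetry, $f_{(h_1,\ldots,h_{\mathsf n})}(1)\ge\mathsf n^{-1}\sum_if_{h_i}(1)$. The lower bound follows on letting $\eps\to0$.
\end{proof}

\end{document}
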